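\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ev}{ev}
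\DeclareMathOperator{\cl}{cl}
\newcommand{\id}{\mathrm{id}}

\title{Equivariant Embedding Operads are Additive in Every Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the strict Boardman--Vogt tensor product $P\otimes Q$, up to equivariant homotopy equivalence in each arity, when $P$ is one of the usual operads of embeddings and $Q$ is an arbitrary reduced $G$-operad. Here $G$ is any topological group, and $P$ may be a framed operad of little star-shaped domains, a Steiner operad, or the operad of topological or smooth embeddings of disks. This extends Szczesny's additivity theorem to arbitrary shapes and to non-conformal structure groups, and it allows any reduced model in place of one factor. It also shows that the Steiner operads are additive, and it proves the additivity conjecture of Dwyer, Hess and Knudsen for all $\sigma$-compact locally compact structure groups. An example shows that their conjecture needs some hypothesis on the groups.
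\end{abstract}

\tableofcontents

\section{Introduction}

The additivity theorem of Dunn and Brinkmeier \cite{Dunn,Brink} identifies the Boardman--Vogt tensor product $\cC_m\otimes\cC_n$ of little cube operads with $\cC_{m+n}$, up to weak equivalence. Szczesny \cite{Szc} extended it to equivariant framed little disks. For a finite group $G$ and dilation representations $\rho,\psi$ on $G$-representations $V,W$, his theorem reads
\[
\cD^\rho_V\otimes\cD^\psi_W\simeq\cD^{\rho\times\psi}_{V\oplus W}.
\]
The proof uses that the shapes are round disks, or products of such, and that the structure groups act on each round factor by similarities.

Such restrictions cannot be removed formally, because the strict tensor product does not respect weak equivalences. For example, $\mathit{Ass}$ is an $E_1$-operad, while $\mathit{Ass}\otimes\mathit{Ass}=\mathit{Com}$. Each model has therefore needed its own argument. Fiedorowicz--Vogt \cite{FV} treat two cofibrant factors, and Brun--Fiedorowicz--Vogt \cite{BFV} treat $\mathit{Ass}\otimes\cC_n$, both without group actions. Dwyer--Hess--Knudsen \cite[Conjecture 4.18]{DHK} conjectured additivity for their skew little cubes, a case that \cite{Szc} leaves open. There is also a tensor product of $\infty$-operads, for which Lurie proves additivity \cite[Theorem 5.1.2.2]{HA} and whose equivariant version is developed by Stewart \cite{Stew}. We work only with the strict product and do not compare the two.

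In this paper we determine $P\otimes Q$ for a geometric operad $P$ and \emph{every} reduced $G$-operad $Q$. The answer is an explicit operad $P\boxtimes Q$. An element of it is a configuration of little shapes which are allowed to overlap, together with compatible labels in $Q(C)$, one for each set $C$ of pairwise overlapping shapes.

Call a map of $G$-operads a \emph{strong equivalence} if it is a $G\times\Sigma_n$-homotopy equivalence in each arity $n$. A \emph{framing} is a linear action $\rho$ of a topological $G$-group on $V$, and it is \emph{scalable} if the scalars in $(0,1]$ lift to a $G$-fixed path ending at the identity. Precise definitions are in Sections \ref{sec:conv} and \ref{sec:gauged}.

\begin{theorem}\label{thm:main}
Let $G$ be a topological group and $V$ a $G$-representation. Let $P$ be one of the following:
\begin{enumerate}
\item the little star operad $\cS^\rho(S)$ of any invariant star domain $S\subseteq V$ and any scalable framing $\rho$, where $V$ has finite or countable dimension;
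\item the Steiner operad $\cK_V$, where $V$ has finite dimension;
\item the operad of topological, or of smooth, embeddings of the unit disk of $V$, where $V$ has finite dimension.
\end{enumerate}
Then for every reduced $G$-operad $Q$ the natural map
\[
\phi\colon P\otimes Q\longrightarrow P\boxtimes Q
\]
is a strong equivalence. Moreover, $P\otimes-$ preserves weak equivalences and graph equivalences between reduced $G$-operads.
\end{theorem}

No cofibrancy, freeness or well-pointedness is asked of $Q$. When $Q$ is itself an operad of embeddings, $P\boxtimes Q$ is the operad of product embeddings. This gives the following additivity theorem.

\begin{theorem}\label{thm:add}
Let $G$ be a topological group, and let $\rho,\psi$ be framings on $G$-representations $V,W$.
\begin{enumerate}
\item If $\rho$ is scalable, then for all invariant star domains $S\subseteq V$ and $T\subseteq W$ the canonical map $\cS^\rho(S)\otimes\cS^\psi(T)\to\cS^{\rho\times\psi}(S\times T)$ is a strong equivalence.
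\item Let $\rho_1,\dots,\rho_k$ be scalable framings on $V_1,\dots,V_k$, let $\psi$ be scalable, and let $Q$ be any reduced $G$-operad with $Q\simeq\cD^\psi_W$. Then
\[
\cD^{\rho_1}_{V_1}\otimes\dots\otimes\cD^{\rho_k}_{V_k}\otimes Q\;\simeq\;\cD^{\rho_1\times\dots\times\rho_k\times\psi}_{V_1\oplus\dots\oplus V_k\oplus W}.
\]
\item If $V$ and $W$ have finite dimension, the canonical map $\cK_V\otimes\cK_W\to\cK_{V\oplus W}$ is a strong equivalence, and $\cK_V\otimes Q\simeq\cK_{V\oplus W}$ whenever $Q\simeq\cK_W$.
\end{enumerate}
\end{theorem}

The theorem of \cite{Szc} is the case of (2) in which $G$ is finite, $k=1$, $Q=\cD^\psi_W$, and both framings are dilation representations. The paracompactness and properness assumptions made there are not needed. The example $\mathit{Ass}\otimes\mathit{Ass}$ shows that one cannot allow arbitrary models in two factors. Part (1), applied to cubes, gives the following.

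\begin{corollary}\label{cor:DHK}
Let $\cG\to\GL(m)$ and $\cH\to\GL(n)$ be continuous homomorphisms. Suppose that $\cG$ is $\sigma$-compact and locally compact, and that its image contains the positive scalars. Then the canonical map of skew little cube operads $\cC_m^{\cG}\otimes\cC_n^{\cH}\to\cC_{m+n}^{\cG\times\cH}$ is a strong equivalence.
\end{corollary}

So the conjecture of Dwyer--Hess--Knudsen holds as soon as one of its two groups is $\sigma$-compact and locally compact, for instance a Lie group with countably many components. The canonical map is not a weak equivalence for all locally compact groups, as Example \ref{ex:discrete} shows.

The arguments of \cite{Brink,BM,Szc} prove that a map out of the tensor product is an embedding, either everywhere or on a suitable core. We construct a homotopy inverse instead. Given a labelled configuration, shrink its shapes, enclose the resulting clusters in small disjoint shapes, and apply the label of each cluster inside its enclosure. This gives an element of $P\otimes Q$. The main point is that when we start from $\phi(z)$, we recover the shrunken form of $z$, and the amount of shrinking needed depends only on $\phi(z)$. Because of this uniformity, we never have to describe the topology of the tensor product.

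Several ingredients come from earlier work. Induction on arity by means of common divisors is the method of Barata--Moerdijk \cite{BM}. From \cite{Szc} we take the idea of enlarging disks by a fixed factor to compare two decompositions, the observation that shrinking homotopies lift to the tensor product, and the use of intersections of operads to compare shapes. The bar construction over partitions in Section \ref{sec:bar} is in the spirit of the product formula of Boavida de Brito--Weiss \cite{BW}. Our proofs do not depend on the results of these papers.

\subsection{Outline of the Paper}

After fixing conventions in Section \ref{sec:conv}, we recall the tensor product and construct $P\boxtimes Q$ in Section \ref{sec:tensor}. Section \ref{sec:gauged} defines the operads of Theorem \ref{thm:main} and isolates the metric properties they share, which we call a \emph{gauge}. Section \ref{sec:comp} contains two comparisons between such operads. Section \ref{sec:div} builds elements of the tensor product from coverings by disjoint shapes, and Section \ref{sec:add} proves the results stated above. The gauges are constructed in Appendix \ref{app}.

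\section{Conventions}\label{sec:conv}

\subsection{Spaces and Representations}

Spaces are compactly generated and weak Hausdorff, and products and subspaces are formed in that category. Throughout, $G$ is a topological group. A \emph{$G$-representation} is a real inner product space of finite or countable dimension, topologized as the colimit of its finite dimensional subspaces, with a continuous orthogonal $G$-action. Diameters and open balls $B(x,r)$ refer to the norm, which is a continuous function.

\subsection{Operads and Their Equivalences}

A $G$-operad is an operad in $G$-spaces, indexed on finite sets. Given $f\colon I\to J$, an element $x\in P(J)$, and elements $y_j\in P(f^{-1}j)$, we write $x\circ(y_j)_j\in P(I)$ for the composite. The operad is \emph{reduced} if $P(\emptyset)=\{*\}$. In that case $x\in P(I)$ has a \emph{restriction} $x|_C\in P(C)$ to each $C\subseteq I$, obtained by inserting $*$ in the inputs outside $C$.

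A map of $G$-operads is a \emph{weak equivalence} if for every $I$ it induces a weak homotopy equivalence on the fixed points of every subgroup $\Gamma\le G\times\Sigma_I$, as in \cite{GM}. It is a \emph{graph equivalence} if this holds for those $\Gamma$ with $\Gamma\cap\Sigma_I=1$, as in \cite{BH}. A strong equivalence has both properties. The symbol $\simeq$ between operads denotes a zigzag of weak equivalences of reduced $G$-operads. Theorem \ref{thm:add} also holds, with the same proof, if $\simeq$ is read throughout as a zigzag of graph equivalences.

\section{The Boardman--Vogt Tensor and Labelled Configurations}\label{sec:tensor}

\subsection{Elements of the Tensor}

The tensor product $P\otimes Q$ of \cite{BV} is the universal $G$-operad receiving maps from $P$ and $Q$ which \emph{interchange}. This means that
\begin{equation}\label{eq:inter}
x\circ(y)_{j\in J}=y\circ(x)_{l\in L}
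\end{equation}
in arity $J\times L$, for all $x\in P(J)$ and $y\in Q(L)$. We use the same letter for an element of $P$ or $Q$ and for its image.

\begin{lemma}\label{lem:forms}
Let $P$ and $Q$ be reduced. Then $P\otimes Q$ is reduced, and its unary elements have the form $x\circ y$ with $x\in P(1)$ and $y\in Q(1)$. An element of arity at least two has the form $y\circ(z_l)_{l\in L}$, where $|L|\ge2$, the element $y$ lies in $P(L)$ or in $Q(L)$, and every $z_l$ has positive arity.
\end{lemma}

\begin{proof}
By the universal property, the identity of $P\otimes Q$ factors through the suboperad generated by $P$ and $Q$. So these generate. Their nullary elements agree by \eqref{eq:inter}; call the common value $*$.

It suffices to show that the set consisting of $*$ and the elements of the stated forms is closed under $(z_l)\mapsto y\circ(z_l)$ for $y$ in $P$ or $Q$. Absorb all nullary $z_l$ into $y$. If no inputs remain, or at least two, we are done. If $y$ is unary, it either merges with the leading operation of $z_1$, or moves past it by \eqref{eq:inter}. In both cases the result has a stated form.
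\end{proof}

\subsection{Embedding Operads}

\begin{definition}
An \emph{embedding monoid} on a nonempty $G$-set $S$ is a topological $G$-monoid $M$ acting on $S$ by injections, with $(ga)(gv)=g(a(v))$. The action need not be faithful. Elements $a,b\in M$ \emph{overlap} if $aS\cap bS\ne\emptyset$. The \emph{embedding operad} $\cE(M)$ is the reduced $G$-operad in which $\cE(M)(I)\subseteq M^I$ consists of the tuples with no two components overlapping. Composition along $f\colon I\to J$ sends $(a_j)_{j\in J}$ and $(b_i)_{i\in I}$ to $(a_{f(i)}b_i)_{i\in I}$.
\end{definition}

If $N$ is an embedding monoid on $T$, then $M\times N$ is one on $S\times T$. The inclusions of the two factors interchange and induce the \emph{canonical map} $\cE(M)\otimes\cE(N)\to\cE(M\times N)$.

\subsection{The Operad of Labelled Configurations}

Let $P=\cE(M)$, and assume that the overlapping pairs form an open subset of $M\times M$. A \emph{clique} of $a\in M^I$ is a subset $C\subseteq I$ such that $a_i$ and $a_{i'}$ overlap for all $i,i'\in C$. For fixed $C$, this is an open condition on $a$. Singletons and the empty set are always cliques.

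\begin{definition}
For a reduced $G$-operad $Q$, let $(P\boxtimes Q)(I)$ be the set of pairs $(a,q)$, where $a\in M^I$ and $q$ assigns a \emph{label} $q_C\in Q(C)$ to each clique $C$ of $a$, such that $q_C|_D=q_D$ for $D\subseteq C$. Take the coarsest topology for which $a$ is continuous and each $q_C$ is continuous on the open set where it is defined, and pass to its compactly generated refinement.
\end{definition}

Two distinct points differ either in their tuples or in the label of a common clique. Both conditions are open, so the space is weak Hausdorff. The group $G\times\Sigma_I$ acts on tuples and labels simultaneously.

The composite of $(a,q)$ with elements $(b^j,q^j)$ along $f\colon I\to J$ has the tuple $(a_{f(i)}b^{f(i)}_i)_i$. If $C$ is a clique of this tuple, then $f(C)$ is a clique of $a$. Also $C\cap f^{-1}j$ is a clique of $b^j$, since $a_j$ is injective. We give $C$ the label
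\begin{equation}\label{eq:label}
q_{f(C)}\circ\bigl(q^j_{C\cap f^{-1}j}\bigr)_{j\in f(C)}.
\end{equation}
These labels are compatible with restriction and are continuous where defined. Associativity, unitality and equivariance are inherited from $M$ and $Q$. Thus $P\boxtimes Q$ is a reduced $G$-operad, functorial in $Q$.

We map $P$ to $P\boxtimes Q$ by labelling each singleton with the identity. We map $y\in Q(I)$ to the tuple $(1)_{i\in I}$ with labels $y|_C$. These maps interchange. Indeed, both sides of \eqref{eq:inter} have the component $x_j$ at $(j,l)$, their cliques are the sets $\{j\}\times D$, and on both sides such a clique has the label $y|_D$. We obtain a natural map of $G$-operads
\[
\phi\colon P\otimes Q\to P\boxtimes Q.
\]

\begin{lemma}\label{lem:product}
For any embedding monoid $N$ there is an isomorphism $\cE(M)\boxtimes\cE(N)\cong\cE(M\times N)$ which carries $\phi$ to the canonical map.
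\end{lemma}

\begin{proof}
Labels in $\cE(N)$ are determined by the elements $b_i=q_{\{i\}}$, through $q_C=(b_i)_{i\in C}$. A tuple $b$ arises in this way exactly when, for $i\ne i'$, overlapping of $a_i,a_{i'}$ excludes overlapping of $b_i,b_{i'}$. This says that the sets $a_iS\times b_iT$ are pairwise disjoint. The bijection is continuous in both directions. It respects composition, by \eqref{eq:label} for singletons, and it respects the maps from the two factors.
\end{proof}

\section{Gauged Embedding Operads}\label{sec:gauged}

\begin{definition}
A \emph{framing} on a $G$-representation $V$ is a continuous linear action $\rho$ of a topological $G$-group $\cG$ on $V$ such that $\rho(g\cdot h)=g\rho(h)g^{-1}$, and such that the operator norm $\|\rho(h)\|$ is finite and continuous in $h$. The last condition is automatic in finite dimension. The framing is \emph{scalable} if there is a continuous map $s\colon(0,1]\to\cG^G$ with $s_1=1$ and $\rho(s_t)=t\cdot\id$.

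An \emph{invariant star domain} is a $G$-invariant, bounded, norm-open set $S\subseteq V$ with $0\in S$ and $tS\subseteq S$ for $t\in[0,1]$. The group $\cG\ltimes V$ acts affinely on $V$. Let $M^\rho(S)$ be its submonoid of elements $a$ with $aS\subseteq S$, and put
\[
\cS^\rho(S)=\cE(M^\rho(S)),\qquad \cD^\rho_V=\cS^\rho(B(0,1)).
\]
\end{definition}

Products of scalable framings are scalable, and products of invariant star domains are invariant star domains.

\begin{example}
The dilation representations of \cite{Szc} act by orthogonal maps composed with blockwise scalars, and are assumed there to have an equivariant section over those scalars. They are therefore scalable framings, and our $\cD_V^\rho$ is the operad of that paper. For $V$ of finite dimension, the tautological action of $\GL(V)$ is scalable but in general not a dilation representation. For trivial $G$ and $\rho\colon\cG\to\GL(m)$, the operad $\cS^\rho((-1,1)^m)$ is the skew little cube operad $\cC_m^{\cG}$ of \cite{DHK}.
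\end{example}

\begin{definition}
Let $V$ have finite dimension. A \emph{Steiner path} \cite{Steiner,GM} is a path $(h_\tau)_{\tau\in[0,1]}$ of $1$-Lipschitz embeddings $V\to V$ with $h_1=\id$. With the compact-open topology, pointwise composition and the conjugation action, these form a $G$-monoid $\St_V$. It acts on $S=V$ through $h_0$, and the \emph{Steiner operad} is $\cK_V=\cE(\St_V)$.

The operads in Theorem \ref{thm:main}(3) are those of the monoids of topological and of smooth self-embeddings of $S=B(0,1)$. They carry the compact-open and the weak $C^\infty$ topology respectively, and $G$ acts by conjugation.
\end{definition}

We say that $e\in M$ \emph{divides} $u\in M$ if $u=ew$ for some $w\in M$. In that case $uS\subseteq eS$. The converse fails for Steiner paths, so the next definition allows a finer notion of size than the diameter. One should read $\ell_p(u)$ as the size of $u$ when placed inside $p$, the number $r(a)$ as an inner radius, and $a\,\sigma(a,\lambda)$ as the result of shrinking $a$ to size $\lambda$.

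\begin{definition}\label{def:gauge}
Let $M$ be an embedding monoid on an invariant subset $S\subseteq V$ containing $0$. Suppose that $M$ is left cancellative, that overlapping is an open condition, and that the \emph{center} $a(0)\in V$ is continuous in $a$. A \emph{gauge} consists of a constant $K\ge2$, an invariant function $(p,u)\mapsto\ell_p(u)\in[0,\infty]$ on $M\times M$, a continuous invariant function $r\colon M\to(0,1]$, and a continuous $G$-map $\sigma\colon M\times(0,1]\to M$, subject to the following.
\begin{itemize}
\item[(G1)] $B(a(0),r(a))\subseteq aS$.
\item[(G2)] $\diam(puS)\le\ell_p(u)$ and $\ell_p(p'u)\le\ell_{pp'}(u)$.
\item[(G3)] $\sigma(a,\lambda)$ fixes $0$, $\sigma(a,1)=1$, and $\ell_a(\sigma(a,\lambda))\le\lambda$ for $\lambda\le1/2$.
\item[(G4)] Let $0<K\lambda\le1$. Suppose that $u$ and $v$ overlap, that $\ell_p(u),\ell_p(v)\le\lambda$, and that $B(x,K\lambda)\subseteq pS$ for some $x\in puS$. Then $u$ and $v$ have a common divisor $e$ with $\ell_p(e)\le K\lambda$.
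\item[(G5)] If $0<K\lambda\le r(a)$, there are an element $e$ with $\ell_1(e)\le K\lambda$ and a continuous $M$-valued function $w$ on a neighborhood of $(a,\lambda)$ such that $a'\sigma(a',\lambda')=e\,w(a',\lambda')$.
\end{itemize}
If a gauge exists, we call $M$ and $\cE(M)$ \emph{gauged}.
\end{definition}

\begin{theorem}\label{thm:gauges}
The operads $P$ listed in Theorem \ref{thm:main} are gauged.
\end{theorem}

The proof consists of elementary estimates and is given in Appendix \ref{app}.

\section{Comparisons Between Embedding Operads}\label{sec:comp}

A product of disks is not a disk, and most Steiner paths in $V\oplus W$ are not products. The two lemmas of this section bridge these differences. The first extends the comparison of shapes in \cite[Section 5]{Szc}.

\begin{lemma}\label{lem:shape}
Let $\rho$ be scalable and let $S,S'$ be invariant star domains. Then the inclusions
\[
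\cS^\rho(S)\longleftarrow\cS^\rho(S)\cap\cS^\rho(S')\longrightarrow\cS^\rho(S')
\]
are strong equivalences. The intersection is taken in $(\cG\ltimes V)^I$.
\end{lemma}

\begin{proof}
Choose $\epsilon\in(0,1)$ with $\epsilon S\subseteq S'$ and $\epsilon S'\subseteq S$. The maps $(a_i)\mapsto(s_ta_is_t)$, for $t\in[\epsilon,1]$, form an equivariant homotopy which preserves each of the three spaces and is the identity at $t=1$. If $a\in\cS^\rho(S)(I)$, then
\[
s_\epsilon a_is_\epsilon S'\subseteq s_\epsilon a_iS\subseteq\epsilon S\subseteq S',
\]
and the sets $s_\epsilon a_iS$ are pairwise disjoint. So at $t=\epsilon$ the homotopy carries $\cS^\rho(S)$ into the intersection. The same holds for $\cS^\rho(S')$ by symmetry.
\end{proof}

\begin{lemma}\label{lem:steiner}
The map $\cE(\St_V\times\St_W)\to\cK_{V\oplus W}$ which takes products of paths is a strong equivalence.
\end{lemma}

\begin{proof}
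Let $M$ be either $\St_V\times\St_W$ or $\St_{V\oplus W}$. It suffices to show in both cases that the center map $\cE(M)(I)\to\Conf_I(V\oplus W)$ is an equivariant homotopy equivalence.

Let $Y\subseteq M^I$ consist of the tuples with distinct centers. Multiply each $a_i$ on the right by $\sigma(a_i,\lambda)$, formed factorwise in the product case. For $\lambda\le1/2$ the new image contains $a_i(0)$ and has diameter at most $2\lambda$. Let $\lambda$ run from $1$ down to one fifth of the minimum of $1$ and the distances between the centers. This deforms $Y$ into $\cE(M)(I)$ and preserves that subspace. So the inclusion into $Y$ is an equivariant homotopy equivalence.

Next, the formula
\[
h^t_\tau(v)=h_{t+(1-t)\tau}(v)+(1-\tau)\bigl(h_0(0)-h_t(0)\bigr),\qquad t\in[0,1],
\]
defines an equivariant deformation of $M$ that preserves the center $x=h_0(0)$. It starts at $h$ and ends at the path $v\mapsto v+(1-\tau)x$. Applying it to each component shows that $Y\to\Conf_I(V\oplus W)$ is an equivariant homotopy equivalence.
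\end{proof}

\section{Divisibility and Coverings}\label{sec:div}

From now on $P=\cE(M)$ is gauged and $Q$ is a reduced $G$-operad.

\begin{definition}
A \emph{covering} of a tuple $u\in M^I$ is a pair $(f,e)$, with $f\colon I\to J$ and $e\in P(J)$, such that $e_{f(i)}$ divides $u_i$ for every $i$. Its \emph{quotients} are the unique elements $w_i$ with $u_i=e_{f(i)}w_i$. For $p\in M$, its \emph{$p$-size} is $\max_j\ell_p(e_j)$. Given $y_j\in Q(f^{-1}j)$, we put
\[
\langle e;(y_j);u\rangle=e\circ\bigl(y_j\circ(w_i)_{i\in f^{-1}j}\bigr)_{j\in J}\in(P\otimes Q)(I).
\]
\end{definition}

Discarding the $e_j$ with $j\notin f(I)$ does not change this element, so we may assume $f$ surjective when convenient. The next lemma says that passing to a coarser covering does not change it either.

\begin{lemma}\label{lem:coarsen}
Let $(f,e)$ be a covering of $u$, and let $(h,e')$ be a covering of the tuple $e$. Then $(hf,e')$ is a covering of $u$, and for all $y_k\in Q((hf)^{-1}k)$ we have
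\[
\langle e';(y_k)_k;u\rangle=\bigl\langle e;(y_{h(j)}|_{f^{-1}j})_j;u\bigr\rangle.
\]
\end{lemma}

\begin{proof}
Write $u_i=e_{f(i)}w_i$ and $e_j=e'_{h(j)}d_j$. Then $(hf,e')$ has the quotients $d_{f(i)}w_i$. Since the $e_j$ do not overlap, the tuple $d^k=(d_j)_{j\in h^{-1}k}$ belongs to $P$, and $e=e'\circ(d^k)_k$. Apply \eqref{eq:inter} to $d^k$ and $y_k$, and restrict both sides to the pairs $(f(i),i)$. This gives
\[
y_k\circ(d_{f(i)})_{i\in(hf)^{-1}k}=d^k\circ(y_k|_{f^{-1}j})_{j\in h^{-1}k}.
\]
Now compose with $e'$ on the left and with the $w_i$ on the right.
\end{proof}

Call $u\in M$ \emph{$(p,\delta)$-deep} if $B(x,\delta)\subseteq pS$ for some $x\in puS$. Divisors of deep elements are deep. Small coverings exist by a merging argument of Vitali type.

\begin{lemma}\label{lem:vitali}
Let $u$ be a tuple of at most $m$ elements, each $(p,\delta)$-deep and with $\ell_p(u_i)\le\lambda$. If $0<K^m\lambda\le\delta\le1$, then $u$ has a covering of $p$-size at most $K^m\lambda$.
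\end{lemma}

\begin{proof}
We use induction on $m$. If no two components overlap, then $u$ covers itself. Otherwise use (G4) to replace two overlapping components by a common divisor. The new tuple satisfies the hypotheses with $m-1$ and $K\lambda$ in place of $m$ and $\lambda$, and a covering of it gives a covering of $u$.
\end{proof}

We now apply this to labelled configurations. Let $\xi=(a,q)\in(P\boxtimes Q)(I)$, with $n=|I|\ge1$. A \emph{shrinking datum} for $\xi$ is a triple $(p,c,\delta)$ such that
\[
p\in M,\qquad c\in M^I\text{ with }c_i(0)=0\text{ for all }i,\qquad 0<\delta\le\min_i r(pa_i).
\]
We write $ac=(a_ic_i)_i$. Our final interest is in $p=1$, but the induction in Section \ref{sec:add} needs general $p$.

\begin{lemma}\label{lem:clique}
Let $(p,c,\delta)$ be a shrinking datum and $(f,e)$ a covering of $ac$. Then each $e_{f(i)}$ is $(p,\delta)$-deep. If the $p$-size is less than $\delta$, then the fibers of $f$ are cliques of $a$.
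\end{lemma}

\begin{proof}
The point $x_i=pa_i(0)=pa_ic_i(0)$ lies in $pe_{f(i)}S$, and $B(x_i,\delta)\subseteq pa_iS\subseteq pS$ by (G1). This proves the first claim. For the second, suppose $f(i)=f(i')$. Then $|x_i-x_{i'}|<\delta$ by (G2), so $x_{i'}\in pa_iS\cap pa_{i'}S$. As $p$ is injective, $a_i$ and $a_{i'}$ overlap.
\end{proof}

For a covering of $ac$ of $p$-size less than $\delta$, we may therefore define
\[
[e;\xi,c]=\bigl\langle e;(q_{f^{-1}j})_j;ac\bigr\rangle\in(P\otimes Q)(I).
\]

\begin{lemma}\label{lem:unique}
We have $\phi[e;\xi,c]=\xi\circ(c_i)_i$. If $0<K^{2n}\mu<\delta$, then all coverings of $ac$ of $p$-size at most $\mu$ give the same element $[e;\xi,c]$.
\end{lemma}

\begin{proof}
Both sides of the first equation have the tuple $ac$. A nonempty clique $D$ of $ac$ lies in a single fiber $C$ of $f$, because the $e_j$ do not overlap. By \eqref{eq:label} its label is $q_C|_D$ on the left and $q_D$ on the right, and these agree.

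Let $(f,e)$ and $(f',e')$ be two coverings of $p$-size at most $\mu$, with $f$ and $f'$ surjective. Together, $e$ and $e'$ form a tuple of at most $2n$ deep elements. By Lemma \ref{lem:vitali} it has a covering $(h,e'')$ of $p$-size less than $\delta$. Both $e''_{hf(i)}$ and $e''_{hf'(i)}$ divide $a_ic_i$, so they overlap. Hence $hf=hf'$. Two applications of Lemma \ref{lem:coarsen} now give $[e;\xi,c]=[e'';\xi,c]=[e';\xi,c]$.
\end{proof}

\section{Additivity of Gauged Embedding Operads}\label{sec:add}

\subsection{Shrunken Elements of the Tensor}

The following lemma is the center of the argument. Its hypotheses involve $z$ only through $\phi(z)$.

\begin{lemma}\label{lem:key}
Let $z\in(P\otimes Q)(I)$ with $n=|I|\ge1$, and let $(p,c,\delta)$ be a shrinking datum for $\phi(z)=(a,q)$. Suppose that $\ell_{pa_i}(c_i)\le\lambda$ for all $i$, where $0<K^{n^2}\lambda<\delta$. Then $ac$ has a covering $(f,e)$ of $p$-size at most $K^{n^2}\lambda$ such that
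\[
z\circ(c_i)_i=[e;\phi(z),c].
\]
\end{lemma}

\begin{proof}
We use induction on $n$. If $n=1$, Lemma \ref{lem:forms} gives $z=a\circ q_I$, and so $z\circ c=(ac)\circ q_I$ by interchange. Take $e=ac$. By (G2), $\ell_p(e)\le\ell_{pa}(c)\le\lambda$.

For $n\ge2$, write $z=y\circ(z_l)_{l\in L}$ as in Lemma \ref{lem:forms}. Each $z_l$ is indexed by a nonempty proper subset $I_l\subset I$. Write $\phi(z_l)=(a^l,q^l)$ and $c^l=(c_i)_{i\in I_l}$, and put $\lambda'=K^{(n-1)^2}\lambda$.

\emph{Case 1: $y\in P(L)$.} Here $a_i=y_la^l_i$ for $i\in I_l$. Since $(py_l)a^l_i=pa_i$, the inductive hypothesis applies to $z_l$ with the datum $(py_l,c^l,\delta)$. It gives a covering $(f^l,e^l)$ of $a^lc^l$, of $py_l$-size at most $\lambda'$, with $z_l\circ c^l=[e^l;\phi(z_l),c^l]$.

Put $e=y\circ(e^l)_l$ and $f=\coprod_l f^l$. This is a covering of $ac$ with the same quotients, and its $p$-size is at most $\lambda'$ by (G2). For a fiber $C$ of $f^l$ we have $q_C=q^l_C$ by \eqref{eq:label}. The required equation follows from associativity.

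\emph{Case 2: $y\in Q(L)$.} Here $a^l=(a_i)_{i\in I_l}$. The inductive hypothesis, with the datum $(p,c^l,\delta)$, gives coverings $(f^l,e^l)$ of $p$-size at most $\lambda'$ with $z_l\circ c^l=[e^l;\phi(z_l),c^l]$. Take each $f^l$ surjective. The components of all the $e^l$ then form a tuple of at most $n$ deep elements. By Lemma \ref{lem:vitali} it has a covering $(h,e)$ of $p$-size at most $K^n\lambda'\le K^{n^2}\lambda<\delta$.

Put $f=h\circ\coprod_lf^l$. Then $(f,e)$ covers $ac$, say with quotients $w_i$, and the fibers $C_j=f^{-1}j$ are cliques of $a$ by Lemma \ref{lem:clique}. Lemma \ref{lem:coarsen} lets us express every $z_l\circ c^l$ through the same element $e$:
\[
z_l\circ c^l=e\circ\bigl(q^l_{C_j\cap I_l}\circ(w_i)_{i\in C_j\cap I_l}\bigr)_j .
\]
We can therefore interchange $y$ with $e$, and obtain
\[
z\circ(c_i)_i=e\circ\Bigl(\bigl(y\circ(q^l_{C_j\cap I_l})_l\bigr)\circ(w_i)_{i\in C_j}\Bigr)_j .
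\]
Finally, $y\circ(q^l_{C_j\cap I_l})_l=q_{C_j}$ by \eqref{eq:label}, because the empty intersections contribute $*$. So the right side is $[e;\phi(z),c]$.
\end{proof}

\subsection{The Homotopy Inverse}

\begin{theorem}\label{thm:model}
If $P$ is gauged and $Q$ is reduced, then $\phi\colon P\otimes Q\to P\boxtimes Q$ is a strong equivalence.
\end{theorem}

\begin{proof}
Both operads are reduced, so let $n=|I|\ge1$. For $a\in M^I$ define
\[
\delta(a)=\min_ir(a_i),\qquad \mu(a)=K^{-2n-1}\delta(a),\qquad \lambda(a)=K^{-n^2-2}\mu(a),
\]
and put $c_i(a)=\sigma(a_i,\lambda(a))$. The three numbers are continuous invariant functions of $a$, and $\lambda(a)\le1/2$. For $\xi=(a,q)$, the triple $(1,c(a),\delta(a))$ is a shrinking datum. We set
\[
\theta(\xi)=[e;\xi,c(a)],
\]
where $(f,e)$ is any covering of $a\,c(a)$ of $1$-size at most $\mu(a)$. By Lemma \ref{lem:unique}, the choice does not matter.

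We show at the same time that such coverings exist and that $\theta$ is continuous. Fix $a^0\in M^I$. By (G5) there are elements $d_i$ with $\ell_1(d_i)\le K\lambda(a^0)$, and continuous functions $w_i$ on an open neighborhood $U$ of $a^0$, such that
\[
a_ic_i(a)=d_i\,w_i(a)\qquad(a\in U).
\]
Each $d_i$ is $(1,\delta(a^0))$-deep, since $a^0_i(0)\in d_iS$. Lemma \ref{lem:vitali} gives a covering $(f,e)$ of $d$, with quotients $d_i'$, whose $1$-size is at most $K^{n+1}\lambda(a^0)<\mu(a^0)$. After making $U$ smaller, this size is less than $\mu(a)$ for all $a\in U$. Over $U$ we then have
\[
\theta(a,q)=e\circ\Bigl(q_{f^{-1}j}\circ\bigl(d_i'w_i(a)\bigr)_{i\in f^{-1}j}\Bigr)_j
\]
with $f$ and $e$ fixed. This expression is continuous in $(a,q)$.

An element of $G\times\Sigma_I$ carries a covering allowed for $\xi$ to one allowed for the translate of $\xi$. As $\theta$ is independent of the covering, it is equivariant.

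By Lemma \ref{lem:unique} we have $\phi\theta(\xi)=\xi\circ(c_i(a))_i$. If $\phi(z)=(a,q)$, then Lemma \ref{lem:key} applies with $\lambda=\lambda(a)$, by (G3). The covering it provides has size at most $K^{n^2}\lambda(a)\le\mu(a)$. Hence $\theta\phi(z)=z\circ(c_i(a))_i$. On either space, composing with the tuple
\[
\bigl(\sigma(a_i,(1-t)\lambda(a)+t)\bigr)_i,\qquad t\in[0,1],
\]
gives an equivariant homotopy from the composite to the identity.
\end{proof}

\subsection{Changing the Second Factor}\label{sec:bar}

To see how $P\boxtimes Q$ depends on $Q$, we compare it with a bar construction. Fix $I$ with $n=|I|\ge1$. For partitions of $I$, write $\pi\le\pi'$ if $\pi$ refines $\pi'$. Let $Z_\pi\subseteq M^I$ be the closed set of tuples in which components from different blocks of $\pi$ do not overlap, and let $Q(\pi)=\prod_{C\in\pi}Q(C)$. For $\pi\le\pi'$ there are an inclusion $Z_\pi\subseteq Z_{\pi'}$ and a restriction map $Q(\pi')\to Q(\pi)$. Define
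\[
X_Q=\Bigl(\coprod_\kappa Z_{\min\kappa}\times Q(\max\kappa)\times\Delta^\kappa\Bigr)\Big/\sim .
\]
Here $\kappa$ runs over the nonempty chains of partitions, and $\Delta^\kappa$ is the simplex of probability measures on $\kappa$. If $\omega$ is supported on $\kappa'\subseteq\kappa$, we identify $(a,y,\omega)$ with the point $(a,y|_{\max\kappa'},\omega)$ of the summand $\kappa'$. So $X_Q$ is the realization of a semi-simplicial $G\times\Sigma_I$-space.

Every clique of a tuple in $Z_{\min\kappa}$ lies in a block of $\max\kappa$. Restricting $y$ to the cliques thus defines a continuous equivariant map $\ev\colon X_Q\to(P\boxtimes Q)(I)$, natural in $Q$.

\begin{lemma}\label{lem:bar}
The map $\ev$ is a $G\times\Sigma_I$-homotopy equivalence.
\end{lemma}

\begin{proof}
For $a\in M^I$ put
\[
\epsilon(a)=\frac{\min_ir(a_i)}{2n},\qquad d_{ij}(a)=\frac{|a_i(0)-a_j(0)|}{\epsilon(a)},\qquad \bar a_i=a_i\,\sigma\bigl(a_i,\epsilon(a)/2\bigr).
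\]
Say that a partition $\pi$ \emph{suits} $a$ if $\bar a\in Z_\pi$, and $d_{ij}(a)\le2(n-1)$ whenever $i,j$ lie in one block. This is a closed condition on $a$. By (G1) it implies that the blocks of $\pi$ are cliques of $a$.

For $t\in[1,2]$ let $\pi_t(a)$ be the partition generated by the pairs with $d_{ij}(a)\le t$. If $\bar a_i$ and $\bar a_j$ overlap, then $d_{ij}(a)\le1$ by (G2) and (G3). So each $\pi_t(a)$ suits $a$, and these partitions increase with $t$. Let $\omega(a)$ be the image of Lebesgue measure under $t\mapsto\pi_t(a)$. It is continuous in $a$, because $\pi_t(a)$ and $\pi_t(a')$ agree outside a set of measure at most $\sum_{i,j}|d_{ij}(a)-d_{ij}(a')|$.

Let $F_\kappa$ be the set of $a$ such that $\omega(a)$ is supported on $\kappa$ and every member of $\kappa$ suits $a$. These finitely many closed sets cover $M^I$. Over $F_\kappa$ define
\[
\cl(a,q)=\bigl[\bar a,(q_C)_{C\in\max\kappa},\omega(a)\bigr]\in X_Q .
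\]
The value is unchanged on replacing $\kappa$ by the support of $\omega(a)$. So these formulas glue to a continuous equivariant map. The composite $\ev\circ\cl$ is composition with the elements $\sigma(a_i,\epsilon(a)/2)$. It is equivariantly homotopic to the identity, by letting the second argument of $\sigma$ grow to $1$.

For the other composite, take a point $[a,y,\omega']$ in the summand $\kappa'$, and suppose $a\in F_\kappa$. The blocks of $\max\kappa$ are cliques of $a\in Z_{\min\kappa'}$, so $\max\kappa\le\min\kappa'$. Thus $\kappa\cup\kappa'$ is a chain, and its summand contains the path
\[
\bigl[\bar a,y,(1-t)\omega(a)+t\omega'\bigr],\qquad t\in[0,1].
\]
These paths are independent of $\kappa$ and respect the identifications in $\kappa'$. They define an equivariant homotopy from $\cl\circ\ev$ to the map $[a,y,\omega']\mapsto[\bar a,y,\omega']$. Each $Z_\pi$ is closed under right multiplication by $M^I$. Letting the second argument of $\sigma$ grow to $1$ therefore deforms this last map to the identity.
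\end{proof}

\begin{theorem}\label{thm:flat}
If $P$ is gauged, then $P\otimes-$ preserves weak equivalences and graph equivalences between reduced $G$-operads.
\end{theorem}

\begin{proof}
Let $Q\to Q'$ be an equivalence of either kind, and let $\Gamma\le G\times\Sigma_I$ be a subgroup of the corresponding kind. By Theorem \ref{thm:model} and Lemma \ref{lem:bar}, it suffices to show that $X_Q^\Gamma\to X_{Q'}^\Gamma$ is a weak homotopy equivalence.

The skeleta of $X_Q$ are built by pushouts along closed inclusions, and fixed points commute with such pushouts. A group that preserves a chain fixes each of its members. So $X_Q^\Gamma$ is the realization of the semi-simplicial space formed by the spaces $Z_{\min\kappa}^\Gamma\times Q(\max\kappa)^\Gamma$, for chains $\kappa$ of $\Gamma$-invariant partitions. For such a partition,
\[
Q(\pi)^\Gamma\cong\prod_{[C]\in\pi/\Gamma}Q(C)^{\Gamma_C},
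\]
where $\Gamma_C\le G\times\Sigma_C$ is the image of the stabilizer of the block $C$. If $\Gamma\cap\Sigma_I=1$, then $\Gamma_C\cap\Sigma_C=1$. In both cases we obtain a levelwise weak equivalence of semi-simplicial spaces, and the realization of such a map is a weak equivalence \cite[Theorem 2.2]{ERW}.
\end{proof}

Theorems \ref{thm:gauges}, \ref{thm:model} and \ref{thm:flat} together prove Theorem \ref{thm:main}.

\subsection{Disks, Steiner Paths and Skew Cubes}

\begin{proof}[Proof of Theorem \ref{thm:add}]
We have $M^\rho(S)\times M^\psi(T)=M^{\rho\times\psi}(S\times T)$. So (1) follows from Theorem \ref{thm:main} and Lemma \ref{lem:product}.

For (2) with $k=1$, let $B_1$ and $B_W$ be the unit disks of $V_1$ and $W$. Theorem \ref{thm:flat}, part (1) and Lemma \ref{lem:shape} give in turn
\[
\cD^{\rho_1}_{V_1}\otimes Q\simeq\cD^{\rho_1}_{V_1}\otimes\cD^\psi_W\simeq\cS^{\rho_1\times\psi}(B_1\times B_W)\simeq\cD^{\rho_1\times\psi}_{V_1\oplus W}.
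\]
The general case follows by induction, with the product of all factors but the first in the role of $Q$.

The canonical map in (3) is the composite $\cK_V\otimes\cK_W\to\cE(\St_V\times\St_W)\to\cK_{V\oplus W}$. It is a strong equivalence by Theorem \ref{thm:main} and Lemmas \ref{lem:product} and \ref{lem:steiner}. The statement about $Q$ then follows from Theorem \ref{thm:flat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DHK}]
By Theorem \ref{thm:add}(1), it suffices to show that $\cG\to\GL(m)$ is scalable, and we may assume $m\ge1$. Let $\cG'$ be the preimage of the positive scalars. It is closed in $\cG$, hence $\sigma$-compact and locally compact. The surjection $\cG'\to\R_{>0}$ is then open, by the open mapping theorem. By the Gleason--Yamabe theorem, $\cG'$ has an open subgroup which is a pro-Lie group. Its image is an open subgroup of $\R_{>0}$, hence all of it. One-parameter subgroups lift along quotient homomorphisms out of pro-Lie groups \cite[Lemma 4.19]{HM}, and such a lift provides the path $s$.
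\end{proof}

Some hypothesis on the groups is necessary in the corollary, and likewise in Theorem \ref{thm:add}(1).

\begin{example}\label{ex:discrete}
Let $\cG=\cH$ be $\R_{>0}$ with the discrete topology, acting on $\R$ by multiplication. This is a dilation representation in the sense of \cite{DHK}. We claim that $\cC_1^{\cG}\otimes\cC_1^{\cH}\to\cC_2^{\cG\times\cH}$ is not surjective on $\pi_0$ in arity four.

Rescale the square to have side $3$. The side lengths of the little rectangles are constant along paths in the target. Two rectangles of size $2\times1$ and two of size $1\times2$ fit in the square, as a pinwheel around the central unit square. By Lemma \ref{lem:forms}, a configuration in the image admits a horizontal or vertical line which misses all four rectangles and has rectangles on both sides.

No configuration with these side lengths has such a line. By symmetry, suppose the line is vertical. Both rectangles of width $2$ lie on the same side of it. The other side then has width exactly $1$ and holds only one rectangle. The remaining three lie in a box of width $2$ and height $3$. The two wide ones span this box and leave a total height of $1$ for the third, which has height $2$. This is a contradiction.
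\end{example}

\appendix
\section{Construction of the Gauges}\label{app}

Here we prove Theorem \ref{thm:gauges}. All the monoids involved are left cancellative, being submonoids of groups, monoids of injections, or monoids of paths of injections. Their center maps are continuous.

\subsection{Monoids in which Inclusion Implies Divisibility}

For an invariant star domain $S$, choose $0<\alpha\le1\le\beta$ with $B(0,\alpha)\subseteq S\subseteq B(0,\beta)$.

\begin{lemma}\label{lem:division}
Let $M$ be an embedding monoid on $S$ with continuous center map, and put $\ell_p(u)=\diam(puS)$. Suppose that $r$ and $\sigma$ satisfy {\rm(G1)} and {\rm(G3)}, and that:
\begin{enumerate}
\item whenever $aS\subseteq eS$ we have $a=ew$, with $w$ continuous in $a$ for fixed $e$;
\item every subset of $S$ of the form $x+tS$, with $0<t\le1$, equals $eS$ for some $e\in M$.
\end{enumerate}
Then {\rm(G2)}, {\rm(G4)} and {\rm(G5)} hold with $K=6\beta/\alpha$.
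\end{lemma}

\begin{proof}
Condition (G2) holds with equalities. For $0<K\lambda\le1$ we have $3\lambda/\alpha\le1$, and the set $D=x+(3\lambda/\alpha)S$ satisfies
\[
B(x,3\lambda)\subseteq D\subseteq B(x,K\lambda/2).
\]
In the situation of (G4), $D\subseteq pS$. By (2) and (1) we have $D=peS$ for some $e$, and $\ell_p(e)\le K\lambda$. All points of $puS\cup pvS$ are within $2\lambda$ of $x$. So $uS\cup vS\subseteq eS$, and $e$ divides $u$ and $v$.

For (G5), take $x=a(0)$. Then $D\subseteq aS\subseteq S$, so $D=eS$ for some $e$, and $\ell_1(e)\le K\lambda$. If $|a'(0)-x|<\lambda$ and $\lambda'<2\lambda$, then $\lambda'\le1/2$, and (G3) gives $a'\sigma(a',\lambda')S\subseteq B(x,3\lambda)\subseteq eS$. Now apply (1).
\end{proof}

\begin{lemma}
If $\rho$ is scalable, then $M^\rho(S)$ is gauged.
\end{lemma}

\begin{proof}
Elements $a,b$ overlap if and only if $b^{-1}a(v)\in S$ for some $v\in S$, which is an open condition. Condition (1) of Lemma \ref{lem:division} holds with $w=e^{-1}a$, and (2) holds with $e=(s_t,x)$. Let $A$ be the linear part of the action of $a$. Put $r(a)=\alpha/(1+\|A^{-1}\|)$ and $\sigma(a,\lambda)=s_{t(a,\lambda)}$, where
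\[
t(a,\lambda)=\frac{\lambda}{2\beta(1+\|A\|)}\qquad\text{for }\lambda\le1/2,
\]
and where $t(a,-)$ is extended affinely over $[1/2,1]$ so that $t(a,1)=1$. The functions $r$ and $t$ are continuous and invariant, and (G1) and (G3) hold.
\end{proof}

For nonlinear embeddings we use the following consequence of invariance of domain. Let $V$ have finite dimension, let $S\subseteq V$ be open, and let $a\colon S\to V$ be a continuous injection. For a closed ball $D\subseteq S$ with center $v$, put
\[
r_D(a)=\min\Bigl(1,\ \min_{v'\in\partial D}|a(v')-a(v)|\Bigr)>0 .
\]
The image of the interior of $D$ is open and closed in $V\setminus a(\partial D)$. Therefore
\begin{equation}\label{eq:inner}
B(a(v),r_D(a))\subseteq aS .
\end{equation}
The function $r_D$ is continuous in the compact-open topology. If $a(v)=b(v')$, then \eqref{eq:inner} shows that $b'(v')\in a'S$ for all $(a',b')$ near $(a,b)$. So overlapping is an open condition. In the remaining cases we take $r=r_D$, where $D$ is the closed ball of radius $1/2$ about $0$. This function is invariant and satisfies (G1).

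\begin{lemma}
The monoids of topological and of smooth self-embeddings of $S=B(0,1)$ are gauged.
\end{lemma}

\begin{proof}
Conditions (1) and (2) of Lemma \ref{lem:division} hold, with $w=e^{-1}\circ a$ and with affine maps respectively. The function $t\mapsto t+\diam a(t\overline S)$ on $[0,1/2]$ is strictly increasing, vanishes at $0$, and is jointly continuous in $(a,t)$. For $0<\lambda\le1/2$ it takes the value $\lambda$ at a unique point $t(a,\lambda)$, which is thus continuous in $(a,\lambda)$ and invariant. Extend $t(a,-)$ affinely to $t(a,1)=1$, and let $\sigma(a,\lambda)$ be multiplication by $t(a,\lambda)$. Then (G3) holds.
\end{proof}

\subsection{Steiner Paths}

For $x\in V$ and $\mu\in(0,1]$ define
\[
\gamma_{x,\mu}(v)=x+\frac{\mu(v-x)}{1+(1-\mu)|v-x|},\qquad\text{so that}\qquad
\gamma_{x,\mu}^{-1}(v)=x+\frac{v-x}{\mu-(1-\mu)|v-x|}.
\]
We have $\gamma_{x,1}=\id$, and for $\mu<1$ the image is $B(x,\mu/(1-\mu))$. The derivative of a radial map with profile $F$ has the eigenvalues $F'(s)$ and $F(s)/s$ at radius $s$. It follows that $\gamma_{x,\mu}$ is $\mu$-Lipschitz, and that its inverse is $(4/\mu)$-Lipschitz on $B(x,\mu/2)$.

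For $\eta\in(0,1]$ let $E(x,\mu,\eta)$ be the Steiner path $\tau\mapsto\gamma_{x,m(\tau)}$, where $m$ equals $\mu$ on $[0,\eta/2]$, is affine on $[\eta/2,\eta]$, and equals $1$ on $[\eta,1]$.

\begin{lemma}\label{lem:stdiv}
Suppose $u\in\St_V$ is such that, for all $\tau\le\eta$, the map $u_\tau$ is $(\mu/4)$-Lipschitz with image in $B(x,\mu/2)$. Then $E(x,\mu,\eta)$ divides $u$, and the quotient is continuous on the set of such $u$.
\end{lemma}

\begin{proof}
Put $w_\tau=\gamma_{x,m(\tau)}^{-1}\circ u_\tau$. For $\tau\le\eta$ this is defined and $1$-Lipschitz, since $m(\tau)\ge\mu$. For $\tau\ge\eta$ it equals $u_\tau$. Continuity in $u$ and $\tau$ follows from the formula for the inverse.
\end{proof}

\begin{lemma}
The monoid $\St_V$ is gauged, with $K=32$.
\end{lemma}

\begin{proof}
Openness of overlapping and (G1) follow from \eqref{eq:inner}, applied at time $0$. Define, independently of $p$,
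\[
\ell_p(u)=\ell(u)=\inf_{\eta>0}\ \sup_{0\le\tau\le\eta}\ \max\bigl(\Lip(u_\tau),\ \diam u_\tau(V)\bigr).
\]
Condition (G2) holds because Steiner paths consist of $1$-Lipschitz maps. For $\mu\le1/2$ we have $\ell(E(x,\mu,\eta))\le4\mu$.

Put $\sigma(a,\lambda)=E(0,\mu(\lambda),1)$, where $\mu(\lambda)=\lambda/4$ for $\lambda\le1/2$, extended affinely to $\mu(1)=1$. These paths are $G$-fixed. For $\lambda,\tau\le1/2$, both the Lipschitz constant of $\sigma(a,\lambda)_\tau$ and the diameter of its image are at most $\lambda$. This gives (G3).

For (G4), choose $y\in u_0(V)\cap v_0(V)$. There is an $\eta>0$ such that for $\tau\le\eta$ the maps $u_\tau$ and $v_\tau$ are $2\lambda$-Lipschitz, and their images have diameter at most $2\lambda$ and meet $B(y,\lambda)$. These images lie in $B(y,4\lambda)$. By Lemma \ref{lem:stdiv}, $e=E(y,8\lambda,\eta)$ divides $u$ and $v$. Since $8\lambda\le1/4$, we have $\ell(e)\le32\lambda$.

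For (G5), let $y=a_0(0)$, and choose $\eta\le1/2$ with $|a_\tau(0)-y|<\lambda$ for all $\tau\le\eta$. Consider the open set of pairs $(a',\lambda')$ such that $a'$ satisfies the same inequalities and $\lambda'<2\lambda$. For such a pair and $\tau\le\eta$, the map $(a'\sigma(a',\lambda'))_\tau$ is $2\lambda$-Lipschitz with image in $B(y,4\lambda)$. So $e=E(y,8\lambda,\eta)$ has the required properties, by Lemma \ref{lem:stdiv}.
\end{proof}

This completes the proof of Theorem \ref{thm:gauges}.

\end{document}
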